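\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title{Smooth Calabi--Yau varieties with prescribed index\\ and large Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every integer $m\ge2$ is the index of a smooth projective Calabi--Yau variety of dimension $O(\sqrt{\log m})$. When the prime factors of $m$ lie in a fixed finite set, dimension $O(\log\log m)$ suffices. In every odd dimension we also construct a smooth Calabi--Yau variety with the Euler characteristic that Esser, Totaro, and Wang conjectured to be the largest possible. It is birational to their third extremal hypersurface, although that hypersurface has no crepant resolution in dimension at least four. The results extend the work of Singh \cite{Singh}.
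\end{abstract}

\section{Introduction}

All varieties are complex. A normal projective variety $X$ is \emph{Calabi--Yau} if $K_X\sim_\Q0$, and its \emph{index} is the order of $K_X$ in the class group. Write $I_{\rm sm}(n)$ for the set of indices of smooth Calabi--Yau $n$-folds, and let $s_0=2$, $s_{n+1}=s_0\cdots s_n+1$ be Sylvester's sequence.

Esser, Totaro, and Wang \cite{ETW} found a terminal Calabi--Yau $n$-fold of index $(s_{n-1}-1)(2s_{n-1}-3)$, and Singh \cite{Singh} proved that this number lies in $I_{\rm sm}(n)$. His construction realizes one large index, together with its divisors. Our first main result realizes all indices in a large range.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $m\ge2$, let $R$ be the product of the primes dividing $m$, and let $e$ be the largest exponent in the factorization of $m$. Then there is a smooth projective Calabi--Yau variety of index $m$ and dimension at most
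\[
C\sqrt{\log R}+2\log_2 e .
\]
\end{theorem}

Taking a product with an abelian variety does not change the index, and $e\le\log_2m$. This gives the following.

\begin{corollary}\label{range}
There is an absolute constant $c>0$ such that $I_{\rm sm}(n)$ contains every positive integer $m\le 2^{cn^2}$. For each finite set $S$ of primes there is a constant $c_S>0$ such that $I_{\rm sm}(n)$ contains every $m\le 2^{c_S2^{n/2}}$ whose prime factors lie in $S$.
\end{corollary}

For example, doubly exponential powers of $2$ occur, while none of Singh's indices is divisible by $4$.

The set $I_{\rm sm}(n)$ is known for $n\le3$ \cite{MO,Mas}. In higher dimensions, Masamura \cite{Mas} showed that every $m$ with $\varphi(m)\le2n$ is the index of a terminal Calabi--Yau $n$-fold. A proof that indices are bounded in each dimension was recently announced in \cite{OAIindex}. The sharp bound conjectured in \cite{ETW,Singh} is $(s_{n-1}-1)(2s_{n-1}-3)$, and we neither prove nor disprove it. It would imply that index $m$ requires dimension $\gg\log\log m$, so that the second part of Corollary~\ref{range} has the right order. We do not know whether dimension $O(\log\log m)$ suffices for every $m$. The exponent $n^2$ is the limit of our construction, as explained at the end of Section~\ref{arith}.

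Our second result concerns topology. Esser, Totaro, and Wang singled out three Calabi--Yau hypersurfaces with extreme orbifold cohomology. Singh resolved the first two crepantly; in odd dimensions, their Euler characteristics are at most zero. He left open the third, which for $u=s_n-1$ and $d=u(2u-1)$ is
\[
X_3^{(n)}=\{x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+x_n^{2u-1}+x_nx_{n+1}^{2u}=0\}\subset\PP(d/s_0,\dots,d/s_{n-1},u,u-1).
\]
Its orbifold Euler characteristic is conjectured to be the largest possible in odd dimensions \cite[Section 5]{ETW}.

\begin{theorem}\label{euler}
For $n\ge2$ there is a smooth projective $n$-fold $U^{(n)}$ with trivial canonical bundle which is birational to $X_3^{(n)}$.
\begin{itemize}
\item The Betti numbers of $U^{(n)}$ sum to $2(s_0-1)\cdots(s_n-1)$.
\item For odd $n$, we have $\chi(U^{(n)})=(s_0-1)\cdots(s_{n-1}-1)(2s_n-6)$.
\item For $n\ge4$, the hypersurface $X_3^{(n)}$ itself has no crepant resolution.
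\end{itemize}
\end{theorem}

\begin{center}
\begin{tabular}{c|c|c}
$n$ & $\sum_i b_i(U^{(n)})$ & $\chi(U^{(n)})$\\ \hline
3 & 1008 & 960\\
5 & 5940926462016 & 5940922821120
\end{tabular}
\end{center}

Thus both ends of the conjectured range of Euler characteristics in odd dimensions are attained by smooth varieties.

We now describe the strategy. In place of triangulations, we use towers of projective bundles and blow-ups along smooth centers. A tower is encoded by a finite divisibility chain of integers, built by two moves. The first multiplies the largest element by a sum of ratios of elements, and costs one dimension per summand. The second doubles the length of the chain and costs two dimensions. Every divisor of the largest element is the index of a smooth variety. Sylvester's recursion is a special case of the first move, and this case gives Theorem~\ref{euler}. The construction is in the spirit of the iterated twisted products of Cynk and Hulek \cite{CH}. The passage to a variety fibered over an elliptic curve is a form of the quotient used in \cite{ETW}.

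After $k$ doublings there are $2^k$ ratios to choose from, so a sum of $k$ of them carries about $k^2$ bits. The arithmetic part of the proof shows that this freedom suffices to reach a multiple of any given $R\le2^{ck^2}$. We alternate two operations familiar from randomness extraction: sum-product expansion, as in \cite{BIW}, and compression by evaluating polynomials at a random point, as in \cite{GUV}. The bound $\sqrt{\log m}$ parallels Vose's bound \cite{Vose} for Egyptian fractions, now improved to $\log\log m$ \cite{OAIegypt,BvD}. We do not use those results, since the Fermat hypersurface attached to an Egyptian fraction need not have a smooth minimal model.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{background} defines chains and states the sum-product estimates we need.
\item Section~\ref{geometry} constructs smooth varieties from chains.
\item Section~\ref{arith} finds the required chains and proves Theorem~\ref{main}.
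\item Section~\ref{third} proves Theorem~\ref{euler}.
\end{itemize}

\section{Notation and background}\label{background}

\subsection{Chains}

\begin{definition}
A \emph{chain} is a finite set $E$ of positive integers which contains $1$ and is totally ordered by divisibility. Its \emph{top} is its largest element $u$. Its \emph{weights} are the elements of $W(E)=\{u/e: e\in E\}$.
\end{definition}

We use two moves on a chain $E$ with top $u$.
\begin{itemize}
\item \emph{Addition}, of cost $r\ge1$. Choose $e\in E$ and divisors $e_1,\dots,e_r\in E$ of $e$, with repetition allowed. Put $d=1+\sum_i e/e_i$, and replace $E$ by $\{e'\in E: e'\mid e\}\cup\{ud\}$.
\item \emph{Doubling}, of cost $2$. Put $E^+=E\cup\{2u\}$, and replace $E$ by $E^+\cup 2uE^+$. The new top is $4u^2$.
\end{itemize}
The addition move with $e=e_1=1$ takes $\{1\}$ to $\{1,2\}$. A chain \emph{has cost $k$} if it is obtained from $\{1\}$ by a sequence of moves which begins with this one and has total cost $k$.

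Suppose that $d_1,\dots,d_\kappa$ are each of the form $1+(\text{a sum of at most $r$ weights of $E$})$. Applying addition repeatedly, always with $e$ equal to the original top $u$, produces $E\cup\{ud_1\cdots d_\kappa\}$ at cost at most $\kappa r$. We call this \emph{appending} $d_1\cdots d_\kappa$. Factors equal to $1$ require no move.

\subsection{Sum-product estimates}

Write $e_q(x)=\exp(2\pi ix/q)$, and let $\omega(q)$ be the number of primes dividing $q$.

\begin{theorem}[Bourgain \cite{Bou}]\label{bourgain}
For every $\gamma>0$ there are $\epsilon,\tau,C>0$ and a positive integer $\kappa$ such that the following holds for all $q$. Let $A_1,\dots,A_\kappa\subseteq(\Z/q)^\times$. Suppose that, for every divisor $q_1>q^\epsilon$ of $q$, each residue class modulo $q_1$ contains fewer than $q_1^{-\gamma}|A_i|$ elements of $A_i$. Then for every unit $\xi$,
\[
\Big|\sum_{x_i\in A_i}e_q(\xi x_1\cdots x_\kappa)\Big|\le Cq^{-\tau}|A_1|\cdots|A_\kappa|.
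\]
\end{theorem}

\begin{corollary}\label{multilinear}
There are absolute constants $\kappa$ and $\tau>0$ with the following property. Let $\mu_1,\dots,\mu_\kappa$ be nonnegative measures on $(\Z/q)^\times$. Suppose that each gives mass at most $q_1^{-1/18}$ to each residue class modulo each divisor $q_1\ge1$ of $q$. Then for every unit $\xi$,
\[
\sum_{x_1,\dots,x_\kappa} e_q(\xi x_1\cdots x_\kappa)\,\mu_1(x_1)\cdots\mu_\kappa(x_\kappa)=O(q^{-\tau}).
\]
\end{corollary}

\begin{proof}
Use Theorem~\ref{bourgain} with $\gamma=1/36$, and put $\eta=\epsilon/36$. Write $\mu_i=\int_0^1 1_{A_s}\,ds$, where $A_s=\{x:\mu_i(x)>s\}$. A class modulo $q_1$ contains at most $q_1^{-1/18}/s$ elements of $A_s$. Hence $A_s$ satisfies the hypothesis of the theorem whenever $s|A_s|\ge q^{-\eta}$. The remaining values of $s$ contribute mass at most
\[
\int_0^{q^{-2}}q\,ds+\int_{q^{-2}}^1q^{-\eta}\,\frac{ds}s=q^{-1}+2q^{-\eta}\log q .
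\]
The claim follows by multilinearity, after decreasing $\tau$.
\end{proof}

For large primes we need a special case of the incidence bound of Stevens and de Zeeuw.

\begin{theorem}[{\cite[Theorem 4]{SdZ}}]\label{incidence}
Let $A,A'\subseteq\F_p$ have $N$ elements each, where $N^3\le p^2$. The number of incidences between $A\times A'$ and any $N^2$ distinct lines is $O(N^{11/4})$.
\end{theorem}

\section{Smooth varieties from chains}\label{geometry}

We usually suppress pullbacks of divisors from the notation, and abbreviate simple normal crossings to snc.

\begin{definition}
A \emph{datum of level $u$} is a tuple $(B,\Gamma,H,M)$ consisting of
\begin{itemize}
\item a smooth projective variety $B$;
\item an effective divisor $\Gamma$, whose coefficients are called \emph{weights} and whose reduced support $D$ is called the \emph{boundary};
\item a smooth divisor $H$, possibly empty or disconnected, such that $D+H$ is reduced and snc;
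\item a divisor $M$ with $uM\sim\Gamma-H$.
\end{itemize}
Its \emph{class} is $K_B+D-M$. It is an \emph{$E$-datum} if $u$ is the top of the chain $E$ and all weights lie in $W(E)$.
\end{definition}

For $u=6$, one may think of an elliptic fibration over $B$ with $j$-invariant $0$. It has fibers of type II over $H$ and of type II$^*$ over the components of weight $1$. The aim of this section is the following generalization.

\begin{theorem}\label{smooth}
Let $E$ be a chain of cost $k\ge2$, and let $(B,\Gamma,H,M)$ be an $E$-datum. Then there is a smooth projective variety $Y$ of dimension $\dim B+k-1$, with a surjective morphism $f\colon Y\to B$ having connected fibers, such that
\[
K_Y\sim f^*(K_B+D-M).
\]
\end{theorem}

We undo the moves one at a time. Say that a datum on $B$ \emph{reduces} to a datum on $B'$ if $B'\to B$ is a composite of projective bundles and smooth blow-ups, and the class of the second datum is the pullback of the class of the first.

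Two operations will be used. One passes to the projectivization of a sum of line bundles, and adds the coordinate hyperplanes to the boundary. The other blows up the intersection of two boundary components, and adds the exceptional divisor to the boundary. Under both operations, $K+D$ is replaced by its pullback.

\subsection{Two lemmas on blow-ups}

\begin{lemma}\label{separate}
Let $X$ be smooth and projective, with snc boundary. Let $F=\sum k_aF_a$ and $G=\sum g_jG_j$ be effective divisors supported on the boundary, with no common component. Suppose that the $g_j$ are totally ordered by divisibility and divide every $k_a$. Then there is a composite $\sigma\colon X'\to X$ of blow-ups of codimension two boundary strata, with
\[
\sigma^*F=F'+\Theta,\qquad \sigma^*G=G'+\Theta .
\]
Here $\Theta$ is effective and exceptional, $G'$ is the strict transform of $G$, and $F'$ is effective and disjoint from $G'$. Moreover:
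\begin{enumerate}
\item[(a)] The total transform of $\sum F_a$ is reduced and contains every exceptional divisor. For a boundary component not in $F+G$, the total and strict transforms agree.
\item[(b)] Let $\Gamma$ be supported on the boundary, with coefficient $b$ on every $F_a$ and $g_j$ on $G_j$. Then every exceptional divisor has coefficient $b$ in $\sigma^*\Gamma-\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We allow the smooth divisors $F_a$ to be disconnected. Among the $G_j$ meeting $F$, choose one with $g_j$ largest, and blow up a nonempty intersection $F_a\cap G_j$. Subtract $g_j$ times the exceptional divisor from the pullbacks of $F$, $G$, and $\Gamma$. The exceptional divisor then has coefficient $k_a-g_j\ge0$ in $F$, coefficient $0$ in $G$, and coefficient $b$ in $\Gamma$.

The strict transforms of $F_a$ and $G_j$ are disjoint. So the sum of the coefficients of those $F_a$ which meet $G_j$ has decreased, and repeating the step makes $G_j$ disjoint from $F$. All coefficients of $F$ remain divisible by $g_j$, so we can proceed to the next component of $G$.

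Finally, the generic point of each component of a center lies on exactly two boundary components. One belongs to the total transform of $\sum F_a$, and the other is the strict transform of some $G_j$. This gives (a).
\end{proof}

\begin{lemma}\label{transverse}
Let $D+H_0+\dots+H_r$ be a reduced snc divisor on $B$, where the $H_i=\{h_i=0\}$ are smooth and possibly empty. Let $P\to B$ be the projectivization of a sum of line bundles, with coordinates $z_0,\dots,z_r$ and boundary $D+\sum\{z_i=0\}$. Consider a section
\[
\sum_i h_it_iz_i^\nu
\]
of a line bundle on $P$, where $\nu\ge1$ and the $t_i$ are monomials in the equations of the components of $D$. Let $X\to P$ be a composite of blow-ups of boundary strata. Suppose that on $X$, after removing a common monomial factor, the $t_iz_i^\nu$ become sections $m_i$ with no common zero. Then $H'=\{\sum h_im_i=0\}$ is smooth, and its sum with the boundary of $X$ is reduced and snc.
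\end{lemma}

\begin{proof}
Let $x\in H'$, and let $S$ be the locally closed boundary stratum through $x$. We show that a local equation of $H'$ has nonzero differential along $S$.

Suppose first that some term $h_im_i$ is nonzero at $x$. Then so is another term, and we divide the equation by the latter. Scaling $z_i$ by $\zeta\in\C^\times$ defines an action which lifts to $X$ and preserves $S$. It multiplies the $i$th quotient by $\zeta^\nu$ and fixes the other quotients. The derivative along the orbit is therefore nonzero.

Now suppose that all terms vanish at $x$. The set $I=\{i:m_i(x)\ne0\}$ is nonempty, and $h_i(x)=0$ for $i\in I$. The terms with $i\notin I$ vanish on $S$ near $x$. Blowing up boundary strata keeps the sum of the boundary and the $H_i$ snc. Hence the $dh_i$ for $i\in I$ are independent along $S$, and $\sum_{i\in I}m_i(x)\,dh_i\ne0$.
\end{proof}

\subsection{Undoing the moves}

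\begin{lemma}\label{bundle}
Let $(B,\Gamma,H,M)$ be a datum of level $e\nu$. Let $b_0,\dots,b_r$ be positive integers with sum $\nu$, where $r\ge1$. Write $\Gamma=A+\nu\Gamma_0$, where $A$ consists of the components whose weights are not divisible by $\nu$. Assume that the weights of $A$ divide $\nu$ and are totally ordered by divisibility. Put $N=eM-\Gamma_0$.

Then the datum reduces to a datum $(B',\Gamma',H',M)$ of level $eb_0$, with $\dim B'=\dim B+r$ and $H'$ dominating $B$, in which
\[
\Gamma'=A'+b_0\Gamma_0+b_0Z_0^*+\sum_{i=1}^rb_iZ_i .
\]
Here $A'$ is the strict transform of $A$. The divisors $Z_0^*,Z_1,\dots,Z_r$ are reduced, $Z_1,\dots,Z_r$ are smooth, and $Z_0^*\sim Z_1+N$. The summands have no common components.
\end{lemma}

\begin{proof}
We have $\nu N\sim A-H$. Let $P\to B$ be the split $\PP^r$-bundle whose coordinate hyperplanes $Z_i=\{z_i=0\}$ satisfy $Z_0\sim Z_1+N$ and $Z_i\sim Z_1$ for $i\ge1$. Let $h$ and $t$ be equations of $H$ and $A$. Then
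\begin{equation}\label{hyp}
hz_0^\nu+t(z_1^\nu+\dots+z_r^\nu)=0
\end{equation}
defines a divisor $H_P\sim\nu Z_1+A$. For $\Gamma_P=A+b_0\Gamma_0+\sum_{i\ge0}b_iZ_i$ we get
\[
\Gamma_P-H_P\sim b_0(\Gamma_0+N)=eb_0M .
\]
Apply Lemma~\ref{separate} with $F=\nu Z_0$ and $G=A$. Put $\Gamma'=\sigma^*\Gamma_P-\Theta$, $H'=\sigma^*H_P-\Theta$, and $Z_0^*=\sigma^*Z_0$. Parts (a) and (b) give the formula for $\Gamma'$.

After $\Theta$ is removed, the monomials in \eqref{hyp} have divisors $F'$ and $A'+\nu Z_i$ for $i\ge1$. They have no common zero, since $F'$ lies over $Z_0$ and is disjoint from $A'$. So Lemma~\ref{transverse} shows that we have a datum.
\end{proof}

\begin{proposition}\label{undo}
Suppose that $E'$ is obtained from $E$ by a move of cost $r$. Then every $E'$-datum on $B$ reduces to an $E$-datum of dimension $\dim B+r$, whose smooth divisor dominates $B$.
\end{proposition}

\begin{proof}
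Let $u$ be the top of $E$.

\emph{Addition.} Put $b_0=u/e$ and $b_i=u/e_i$, so that $\nu=\sum b_i=ud/e$. The top of $E'$ is $e\nu$. Its weights are $1$ and the numbers $\nu e/e'$ with $e'\in E$ dividing $e$. Lemma~\ref{bundle} gives a datum of level $u$, with weights among $1$, $u/e'$, and the $b_i$. This is an $E$-datum.

\emph{Doubling.} Put $v=2u$. Then
\[
W(E')=W(E^+)\cup vW(E^+),\qquad W(E^+)=\{1\}\cup2W(E).
\]
Apply Lemma~\ref{bundle} with $e=\nu=v$ and $(b_0,b_1)=(1,v-1)$. We get a datum of level $v$ on $B'$, with
\[
\Gamma'=A'+\Gamma_0+Z_0^*+(v-1)Z_1,
\]
where the weights of $A'$ and $\Gamma_0$ lie in $W(E^+)$. It remains to halve the level and remove $Z_1$ from the boundary.

Let $T_0$ be the weight one part of $A'$. Let $T_1$ be the sum of $Z_0^*$ and the weight one part of $\Gamma_0$. Then
\[
\Gamma'=T_0+T_1+2\Gamma_1+(v-1)Z_1,
\]
where the weights of $\Gamma_1$ lie in $W(E)$. Since $Z_0^*\sim Z_1+vM-\Gamma_0$ and $v$ is even, there is a divisor $N_1$ with $2N_1\sim T_1-Z_1$. Put $M'=M-Z_1$ and $N_0=uM'-\Gamma_1-N_1$. The relation $vM\sim\Gamma'-H'$ gives $2N_0\sim T_0-H'$.

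Form the split $\PP^1$-bundle over $B'$ with coordinate sections $Y_i=\{y_i=0\}\sim\xi+N_i$, for a common class $\xi$. Let $h',t_0,t_1,z_1$ be equations of $H',T_0,T_1,Z_1$. Then
\[
h't_1y_0^2+z_1t_0y_1^2=0
\]
defines a divisor $H''\sim2\xi+T_0+T_1$. For $\Gamma''=T_0+T_1+\Gamma_1+Y_0+Y_1$, we have
\[
\Gamma''-H''\sim\Gamma_1+N_0+N_1=uM'.
\]
We have removed $Z_1$ from both the boundary and $M$, so the class is preserved.

Apply Lemma~\ref{separate} with $F=T_1+2Y_0$ and $G=T_0$. The resulting $F'$ is the strict transform of $T_1$ plus a divisor lying over $Y_0$. Apply the lemma again, with $F=2Y_1$ and $G$ the strict transform of $T_1$. Each time, subtract $\Theta$ from the pullbacks of $\Gamma''$ and $H''$. All exceptional divisors have weight one.

Since $Y_0\cap Y_1=\emptyset$, the monomials $t_1y_0^2$ and $t_0y_1^2$ have no common zero once the common factors are removed. Lemma~\ref{transverse}, applied with the smooth divisors $H'$ and $Z_1$, shows that the result is an $E$-datum.
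\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
By Proposition~\ref{undo}, the datum reduces to a $\{1\}$-datum $(B_0,D_0,Y,M_0)$ of dimension $\dim B+k$. Its boundary is $D_0$ and $M_0\sim D_0-Y$, so its class is $K_{B_0}+Y$. Adjunction gives the formula for $K_Y$.

Let $(B_1,\Gamma_1,H_1,M_1)$ be the $\{1,2\}$-datum preceding the last reduction. As $k\ge2$, the divisor $H_1$ dominates $B$. By \eqref{hyp}, $Y$ is the strict transform of $\{hz_0^2+tz_1^2=0\}$, where $h$ and $t$ have no common factor. Thus $Y$ is birational to a double cover of $B_1$ ramified along $H_1$. The general fiber of $B_1\to B$ is irreducible and meets $H_1$. It follows that $Y$ is irreducible and that $f$ has connected fibers.
\end{proof}

\begin{corollary}\label{index}
If $m$ divides the top of a chain of cost $k\ge2$, then $m\in I_{\rm sm}(k)$.
\end{corollary}

\begin{proof}
Take $B$ to be an elliptic curve, $\Gamma=H=0$, and $M$ a divisor whose class has order $m$. Theorem~\ref{smooth} gives a smooth $k$-fold with $K_Y\sim-f^*M$. Since $f_*\mathcal O_Y=\mathcal O_B$, pullback is injective on Picard groups. Hence $K_Y$ has order $m$.
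\end{proof}

\section{Finding chains}\label{arith}

Theorem~\ref{main} is now reduced to an arithmetic statement.

\begin{proposition}\label{chains}
Every squarefree $R\ge2$ divides the top of a chain of cost $O(\sqrt{\log R})$.
\end{proposition}

We may assume throughout that $R$ is larger than a suitable absolute constant, since bounded $R$ can be appended to $\{1,2\}$ at bounded cost. Put $L=\lceil\sqrt{\log R}\rceil$. All implied constants are absolute.

\subsection{Sources}

A \emph{modulus} of a chain is a divisor $q>1$ of $R$ which is coprime to the top. Our goal is a chain with no moduli.

The first step of the construction will make the top divisible by all primes up to $L$. We assume this in Lemmas~\ref{flatten} and~\ref{shorten}. Every prime factor of a modulus $q$ then exceeds $L$. In particular, for fixed $K$ and $\epsilon>0$, we have $K^{\omega(q)}\le q^\epsilon$ once $R$ is large.

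An \emph{extension} of $E$ is a chain obtained from it by appending and doubling. It contains $E$. We say that a set $S$ of positive integers \emph{occurs} in $E$ if $\Lambda S\subseteq W(E)$ for some positive integer $\Lambda$. In that case $\Lambda$ and all elements of $S$ are units modulo every modulus. Two facts follow from the definitions.
\begin{itemize}
\item A set which occurs in $E$ occurs in every extension of $E$.
\item If $S$ occurs in a chain with top $u$, then $S\cup2uS$ occurs in its double. Indeed, the weights of the double include $2W(E)\cup4uW(E)$.
\end{itemize}

A \emph{source of length $r$} for $E$ is a random variable whose values are sums of at most $r$ weights of $E$. Let $\cp_q(a)$ be the probability that two independent copies of $a$ agree modulo $q$. This does not increase when we add an independent variable, multiply by an independent unit, or replace $q$ by a multiple.

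\begin{definition}
A source $a$ is \emph{$Q$-diffuse} if $\cp_q(a)\le\min(q,Q)^{-1/6}$ for every modulus $q$.

It is \emph{$Q$-flat} if, for every modulus $q$ and every residue $b$ modulo $q$,
\[
\begin{aligned}
0<\Pr[a\equiv b]&\le 2/q &&\text{when } q\le Q^3,\\
\Pr[a\equiv b]&\le Q^{-1/5} &&\text{when $q>Q^3$ is prime}.
\end{aligned}
\]
\end{definition}

Both properties are invariant under multiplication by units. After multiplying by the ratio of the tops, a source for $E$ becomes a source for any extension, with the same length and the same properties. We make such rescalings without comment.

The next two lemmas turn a diffuse source into a flat one, and a flat source into a short source which is more diffuse than the original. In each proof we choose an extension at random and then fix one good outcome.

\subsection{Flattening a source}

\begin{lemma}\label{flatten}
Let $Q\ge(\log R)^{400}$. If $E$ has a $Q$-diffuse source of length $r\ge1$, then an extension of additional cost $O(r)$ has a $Q$-flat source of length $O(r)$.
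\end{lemma}

\begin{proof}
Let $a$ be the sum of two independent copies of the source. By Cauchy--Schwarz, for every modulus $q$,
\begin{equation}\label{atoms}
\max_b\Pr[a\equiv b\bmod q]\le\min(q,Q)^{-1/6}.
\end{equation}
Let $\kappa$ be as in Corollary~\ref{multilinear}, and let $t$ be an absolute constant chosen below. Perform the following round for $j=1,\dots,t$. Draw $\kappa$ independent samples of $a$, rescaled to the current chain, and add $1$ to each. Append the product of these numbers, and let $\lambda_j$ be twice the resulting top. Then double.

The set $W(E)\cup\lambda_1W(E)\cup\dots\cup\lambda_tW(E)$ occurs in the final chain. So, up to scale, that chain has the source
\[
a^*=a_0+a_0'+\lambda_1a_1+\dots+\lambda_ta_t,
\]
where $a_0,a_0',a_1,\dots,a_t$ are fresh independent copies of $a$. For a modulus $q$ of $E$, let $1_q$ indicate that $q$ is a modulus of the final chain. We show that $a^*$ is $Q$-flat for some outcome of the rounds.

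\emph{Moduli $q\le Q^3$.} Put $\phi_q(\xi)=\Ex\,e_q(\xi a)$, and fix a unit $\xi$ modulo $q$. Condition on the rounds before the $j$th, and suppose that $q$ is still a modulus. Then $\lambda_j$ is a fixed unit times a product of $\kappa$ independent factors. By \eqref{atoms}, each factor has probability at most $q_1^{-1/18}$ of lying in a given class modulo any $q_1\mid q$. With $a,a'$ independent copies, we have
\[
\Ex\big[1_{\gcd(\lambda_j,q)=1}\,|\phi_q(\xi\lambda_j)|^2\big]
=\Ex_{a,a'}\,\Ex\big[1_{\gcd(\lambda_j,q)=1}\,e_q(\xi\lambda_j(a-a'))\big].
\]
The probability that $g=\gcd(a-a',q)$ exceeds $\sqrt q$ is at most $2^{\omega(q)}q^{-1/36}$. If $g\le\sqrt q$, apply Corollary~\ref{multilinear} modulo $q/g$ to the laws of the factors, restricted to integers coprime to $q$. It bounds the inner expectation by $O(q^{-\tau/2})$. Hence the left side is at most $q^{-2\delta}$, for an absolute $\delta>0$.

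Take $t=\lceil3/\delta\rceil$. Cauchy--Schwarz and successive conditioning give
\[
\Ex\Big[1_q\prod_{j=1}^t|\phi_q(\xi\lambda_j)|\Big]\le q^{-3}.
\]
Summing over the moduli $q\le Q^3$ of $E$, we find that
\[
\Sigma=\sum_{q}1_q\sum_{\xi\in(\Z/q)^\times}\ \prod_{j=1}^t|\phi_q(\xi\lambda_j)|
\]
has expectation at most $\sum_{q>L}q^{-2}\le1/L$. Thus $\Sigma<1$ with probability at least $1-1/L$. For such an outcome, group the characters of $\Z/q$ by their order. Fourier inversion then gives $|q\Pr[a^*\equiv b]-1|\le\Sigma<1$ for every modulus $q\le Q^3$ of the final chain.

\emph{Prime moduli $p>Q^3$.} Put $N=\lfloor Q^{1/6}\rfloor$. For $\lambda\in\F_p$, choose $b(\lambda)$ maximizing
\[
g(\lambda)=\Pr[a_0+a_0'+\lambda a_1\equiv b(\lambda)\bmod p].
\]
For any outcome, $a^*$ takes each residue with probability at most $g(\lambda_1)$.

By \eqref{atoms}, the law of $a$ has atoms at most $1/N$. So does the law of $\lambda_1$ restricted to $\F_p^\times$. Such a measure is dominated by a convex combination of uniform probability measures on $N$-element sets. Suppose that $\lambda,a_0,a_0',a_1$ are uniform on four such sets. The congruence above says that the point $(a_1,a_0)$ lies on the line
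\[
y=b(\lambda)-a_0'-\lambda x .
\]
These $N^2$ lines are distinct, so Theorem~\ref{incidence} bounds the probability by $O(N^{-5/4})$. By multilinearity,
\[
\Ex[1_p\,g(\lambda_1)]=O(Q^{-5/24}).
\]
The probability that $1_p\,g(\lambda_1)>Q^{-1/5}$ is therefore $O(Q^{-1/120})$. There are at most $\log_2R$ primes to consider, and $Q\ge(\log R)^{400}$. So some outcome satisfies all the requirements.
\end{proof}

\subsection{Shortening a source}

\begin{lemma}\label{shorten}
Let $Q\ge(\log R)^{400}$, and suppose that $E$ has a $Q$-flat source of length $r\ge1$.
\begin{enumerate}
\item[(i)] An extension of additional cost $O(r\log Q)$ has a $Q^{7/6}$-diffuse source of length $1$.
\item[(ii)] Suppose also that $2^L\le Q\le R$, and that $E$ has a $2^L$-diffuse source $c$ of length $1$. Then an extension of additional cost $O(r+(\log Q)/L)$ has a $Q^{7/6}$-diffuse source of length $O((\log Q)/L)$.
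\end{enumerate}
\end{lemma}

\begin{proof}
Call a modulus $q$ of $E$ \emph{tested} if $q\le Q^3$ or $q$ is prime. Put $\beta(q)=2/q$ if $q\le Q^3$, and $\beta(q)=Q^{-1/5}$ otherwise.

To \emph{draw a top} is to append $1$ plus a fresh sample of the flat source, and to record the new top $x$. If a tested $q$ is a modulus before the draw, then conditionally on the past, $x$ takes each residue modulo $q$ with probability at most $\beta(q)$.

For each part we describe a random extension, called a \emph{block}, and a source $w$ for it. Let $1_q$ indicate that $q$ is still a modulus after the block. We will show that, conditionally on everything before the block,
\begin{equation}\label{block}
\Ex[1_q\cp_q(w)]\le
\begin{cases}
q^{-1/3}&\text{if } q\le Q^3,\\
O(\sqrt L\,Q^{-1/5})&\text{if $q>Q^3$ is prime}.
\end{cases}
\end{equation}
Here $\cp_q(w)$ is computed with the block fixed, and the expectation is over the block.

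\emph{The block for (i).} Let $k=\lceil3\log_2Q\rceil$. For $i=1,\dots,k$, draw a top $x_i$ and then double. All the products $\prod_{i\in S}2x_i$, for $S\subseteq\{1,\dots,k\}$, occur together. Let $w$ be the product corresponding to a uniformly random $S$.

Suppose that two distinct subsets give the same product modulo $q$, and that $1_q=1$. Let $i$ be the largest index in their symmetric difference. Then $x_i$ is determined modulo $q$ by the earlier tops. Hence $\Ex[1_q\cp_q(w)]\le2^{-k}+\beta(q)$, which implies \eqref{block}.

\emph{The block for (ii).} Let $\ell$ be the least power of two with $\ell^2\ge18(\log_2Q)/L$. Since $2^L\le Q\le R$, we have $18\le\ell^2=O(L)$. Draw a top $x$ and double $\log_2\ell$ times. Then draw a top $y$ and double $\log_2\ell$ times.

There are exponents $\alpha_{ij}$, independent of $x$ and $y$, such that the union of the sets $2^{\alpha_{ij}}x^iy^jW(E)$ for $0\le i,j<\ell$ occurs. Take
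\[
w=\sum_{0\le i,j<\ell}2^{\alpha_{ij}}c_{ij}\,x^iy^j,
\]
where the $c_{ij}$ are independent copies of $c$. The difference of two independent copies of $w$ is $\Phi(x,y)$, where $\Phi$ is a random polynomial of degree less than $\ell$ in each variable. It is independent of $(x,y)$. For every modulus $q_0$,
\[
\Pr[\Phi\equiv0\bmod q_0]=\cp_{q_0}(c)^{\ell^2}\le\min(q_0,Q)^{-3}.
\]
For $q_0\le Q^3$, this is at most $1/q_0$.

For each prime $p\mid q$ with $\Phi\not\equiv0\bmod p$, choose a coefficient $\Phi_p(X)$ of a power of $Y$ in $\Phi(X,Y)$ which is nonzero modulo $p$. If $\Phi(x,y)\equiv0\bmod q$, then $q=q_0q_1q_2$, where
\begin{itemize}
\item $\Phi\equiv0$ modulo $q_0$;
\item $x$ is a root of $\Phi_p$ modulo each prime $p\mid q_1$;
\item $y$ is a root of the nonzero polynomial $\Phi(x,Y)$ modulo each prime $p\mid q_2$.
\end{itemize}
Each of these one-variable polynomials has at most $\ell$ roots modulo its prime. For $q\le Q^3$, summing over the factorizations gives
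\[
\Ex[1_q\cp_q(w)]\le\sum_{q=q_0q_1q_2}\frac1{q_0}\cdot\frac{2\ell^{\omega(q_1)}}{q_1}\cdot\frac{2\ell^{\omega(q_2)}}{q_2}
=4\prod_{p\mid q}\frac{1+2\ell}p .
\]
This is at most $q^{-1/3}$, because $\ell=O(\sqrt L)$ and every $p\mid q$ exceeds $L$. For a prime $q>Q^3$, the same argument gives the bound $Q^{-3}+2\ell Q^{-1/5}$. This proves \eqref{block}.

\emph{Combining blocks.} Put $Q'=Q^{7/6}$, and perform twelve blocks in succession. A block \emph{fails} at a tested $q$ if $1_q\cp_q(w)>\min(q,Q')^{-1/6}$.

By \eqref{block} and Markov's inequality, the probability that all twelve fail at a given $q\le Q^3$ is at most $(q^{-1/6})^{12}=q^{-2}$. For a prime $q>Q^3$, it is $O(\sqrt L\,Q^{-1/180})$. The sum over all tested $q$ is at most
\[
1/L+O\big(\sqrt L\,Q^{-1/180}\log R\big)<1 .
\]
Fix an outcome in which, for each tested $q$, some block does not fail.

In case (i), let $w^*$ be the product of the twelve sources, sampled independently. All these products occur together, so up to scale $w^*$ is a source of length $1$. In case (ii), let $w^*$ be the sum of the twelve sources, rescaled to the final chain and sampled independently. It has length $12\ell^2$. In both cases $\cp_q(w^*)\le\min(q,Q')^{-1/6}$ for every tested modulus of the final chain.

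Any other modulus $q$ exceeds $Q^3$. Its least divisor greater than $Q'$ is either prime or at most $Q'^2\le Q^3$, and so is tested. The bound therefore holds for $q$ as well. The stated costs follow by counting moves.
\end{proof}

\subsection{Reaching a multiple of $R$}

\begin{proof}[Proof of Proposition~\ref{chains}]
Doubling takes the chain $\{1,2,\dots,2^j\}$ of powers of two to $\{1,2,\dots,2^{2j+2}\}$. So at cost $O(\log L)$ we obtain a chain whose weights include all powers of two up to $4^L$. The product of the primes up to $L$ is less than $4^L$. Using a binary expansion, we append this product at cost at most $2L$.

Let $Q_0$ be the least power of two which is at least $(\log R)^{400}$. A uniformly random integer in $[0,Q_0)$ is, up to scale, a source of length $\log_2Q_0$. It is $Q_0$-diffuse, since its collision probability modulo $q$ is at most $2/\min(q,Q_0)$.

Starting with $Q=Q_0$, apply Lemma~\ref{flatten} and Lemma~\ref{shorten}(i) in turn, replacing $Q$ by $Q^{7/6}$ each time, until $Q\ge2^L$. The first stage costs $O((\log Q_0)^2)$. Each later stage starts with a source of length $1$ and costs $O(\log Q)$. As $\log Q$ grows geometrically, the total cost is $O(L)$. We now have a $2^L$-diffuse source $c$ of length $1$, and it persists in all extensions.

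Next apply Lemma~\ref{flatten} and Lemma~\ref{shorten}(ii) in turn, until $Q>R$. Each stage costs $O((\log Q)/L)$. The total cost is $O((\log R)/L)=O(L)$, and the last source has length $O(L)$.

One more application of Lemma~\ref{flatten} gives a source of length $O(L)$ which takes every residue modulo every modulus. If there are no moduli, we are done. Otherwise let $q$ be the largest one, choose a value $a\equiv-1\bmod q$ of the source, and append $1+a$. The top is then divisible by $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the chain from Proposition~\ref{chains} and double it $\lceil\log_2e\rceil+1$ times. Its top is then divisible by $R^e$, and hence by $m$. Apply Corollary~\ref{index}.
\end{proof}

The order $\sqrt{\log R}$ cannot be improved using these two moves. A chain of cost at most $k$ has $2^{O(k)}$ elements, so there are only $2^{O(k^2)}$ such chains. The top of each has $2^{O(k)}$ digits. Hence only $2^{O(k^2)}$ primes divide any of these tops.

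\section{The third hypersurface}\label{third}

We return to $X_3=X_3^{(n)}$. Put $u_k=s_k-1$ and $u=u_n$. Since $u_{k+1}=u_ks_k$, the addition move with $e=u_k$ and $e_1=1$ takes $\{u_0,\dots,u_k\}$ to $\{u_0,\dots,u_{k+1}\}$. So the chain $\{u_0,\dots,u_n\}$ has cost $n$.

On $B=\PP^1$, with coordinate $\tau$, consider the datum
\[
\Gamma=\{0\}+\{\infty\},\qquad H=\{\tau^2=-1\},\qquad M=0 .
\]
Its class is trivial. Theorem~\ref{smooth} gives a smooth projective $n$-fold $U^{(n)}$ with trivial canonical bundle. For $n=2$, this is the elliptic K3 surface $x_0^2+x_1^3+\tau+\tau^{-1}=0$ with two fibers of type II$^*$. For $n=3$, the use of two such interchangeable degenerations goes back to \cite{CCS}.

\begin{lemma}\label{birational}
$U^{(n)}$ is birational to $X_3$.
\end{lemma}

\begin{proof}
We follow the reductions in the proof of Theorem~\ref{smooth}. At each level $u_k$ we have $M=0$, and we keep track of a rational function $\psi_k$ with divisor $H-\Gamma$. Start with $\psi_n=\tau+\tau^{-1}$.

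The reduction from level $u_{k+1}$ to level $u_k$ is Lemma~\ref{bundle}, with $\nu=s_k$, $(b_0,b_1)=(1,u_k)$, and $N=-\Gamma_0$. Let $w_k$ be a rational function on the $\PP^1$-bundle with divisor $Z_1-Z_0+N$. With a suitable scaling of $w_k$, equation \eqref{hyp} gives
\[
\Div(\psi_{k+1}+w_k^{s_k})=H_P-A-s_kZ_0+s_kN .
\]
Since $\Gamma_P=A-N+Z_0+u_kZ_1$, the function
\[
\psi_k=(\psi_{k+1}+w_k^{s_k})/w_k^{u_k}
\]
has divisor $H_P-\Gamma_P$. The blow-ups subtract the same divisor $\Theta$ from both terms, so its divisor upstairs is $H'-\Gamma'$.

At the end, the complement of the boundary is a torus with coordinates $\tau,w_{n-1},\dots,w_0$. The zero locus of $\psi_0$ in this torus is dense in $U^{(n)}$. Since $s_k\mid u_i$ for $i>k$, we may change coordinates to $x_k=w_k\prod_{i>k}w_i^{u_i/s_k}$. The recursion then shows that $\psi_0=0$ is equivalent to
\begin{equation}\label{affine}
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+\tau+\tau^{-1}=0 .
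\end{equation}

On $X_3$, the weights of $x_n$ and $x_{n+1}$ differ by one. So a point with $x_nx_{n+1}\ne0$ has a unique representative with $x_n=x_{n+1}$; call this common value $\tau$. The equation of $X_3$ becomes $\sum_{k<n} x_k^{s_k}+\tau^{2u-1}+\tau^{2u+1}=0$. Replacing $x_k$ by $\tau^{2u/s_k}x_k$ and dividing by $\tau^{2u}$ gives \eqref{affine}.
\end{proof}

\begin{proposition}\label{nores}
For $n\ge4$, the hypersurface $X_3$ has no crepant resolution.
\end{proposition}

\begin{proof}
Choose a point of $X_3$ at which $x_0=x_1=x_n=x_{n+1}=0$ and $x_2,\dots,x_{n-1}$ are all nonzero. This is possible because $n\ge4$. Its stabilizer is cyclic of order
\[
r=\gcd(d/s_2,\dots,d/s_{n-1})=6(2u-1).
\]
Note that $u/6=s_2\cdots s_{n-1}\equiv1\bmod6$. Solving the equation for $x_2$ and fixing $x_3$, we see that $X_3$ is analytically $(\C^4/\mu_r)\times\C^{n-4}$ near this point. The quotient has coordinates $x_0,x_1,x_n,x_{n+1}$, and is the toric variety of the positive orthant in the lattice
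\[
\mathcal N=\Z^4+\Z\Big(\frac12,\frac13,\frac ur,\frac{u-1}r\Big).
\]

The integer $u-1$ is coprime to $r$, so there are nonnegative vectors in $\mathcal N$ with last coordinate $1/r$. If $k(u-1)\equiv1\bmod r$, then $k\equiv5\bmod6$. Hence the first two coordinates of any such vector are congruent to $1/2$ and $2/3$ modulo $\Z$. In particular, its coordinates have sum greater than $1$.

Suppose that $\widetilde X\to X_3$ is a crepant resolution, and restrict it to this neighborhood. For a prime divisor $F$ on $\widetilde X$, let $v(F)\in\mathcal N$ be the vector of orders of the four coordinates along $F$. The toric pair is log canonical and $F$ has discrepancy zero. So the coordinates of $v(F)$ have sum at most $1$. By the previous paragraph, no $F$ has coefficient $1$ in the effective divisor $\Div(x_{n+1}^r)$ on $\widetilde X$.

Every prime divisor on $\widetilde X$ is Cartier. It follows that $x_{n+1}^r$ cannot have order exactly $1$ along any divisor over this neighborhood. But it has order $1$ along the toric divisor given by a nonnegative vector of $\mathcal N$ with last coordinate $1/r$. This is a contradiction.
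\end{proof}

\begin{proof}[Proof of Theorem~\ref{euler}]
The variety $X_3$ has Gorenstein quotient singularities and trivial canonical class, and it is birational to $U^{(n)}$ by Lemma~\ref{birational}. On a common resolution, both relative canonical divisors equal the divisor of the unique holomorphic $n$-form, up to scale.

Yasuda \cite[Theorem 1.5]{Yas} proved that two complete varieties with Gorenstein quotient singularities have the same orbifold Hodge numbers whenever their relative canonical divisors agree on a common resolution. So the Hodge numbers of $U^{(n)}$ are the orbifold Hodge numbers of $X_3$.

By \cite[Theorem 5.1]{ETW}, the orbifold Betti numbers of $X_3$ sum to $2(s_0-1)\cdots(s_n-1)$. For odd $n$, the same theorem gives orbifold Euler characteristic $(s_0-1)\cdots(s_{n-1}-1)(2s_n-6)$. The last assertion is Proposition~\ref{nores}.
\end{proof}

\end{document}
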